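\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bK}{\mathbb K}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\newcommand{\scalar}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
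\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}

\title[A local Noether--Lefschetz theorem]{Newton polyhedra and unique factorization:\\ a local Noether--Lefschetz theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{13F15, 13F25, 14B05, 14C22}
\keywords{factorial ring, formal power series, Newton polyhedron, matrix factorization}

\begin{document}

\begin{abstract}
By a theorem of Grothendieck, a local hypersurface that is regular in codimension three is factorial. We treat the next case, where this fails for special equations. Let $\fb$ be any nonzero proper ideal of $\bC[\![x_1,\dots,x_n]\!]$ and let $k\geq4$. We show that a generic element of $\fb^k$ defines a factorial ring if and only if $\fb$ has height at least four. In that case every element of $\fb^k$ defines a factorial ring after a generic perturbation in $\fb^{2k-4}$. Both exponents are optimal. We also give a criterion in terms of the facets of the Newton polyhedron, and a version for singular fourfolds.
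\end{abstract}

\maketitle

\section{Introduction}

\textbf{Notation.}
We write $\scalar{\xi}{a}=\sum\xi_ia_i$, $\one=(1,\dots,1)$ and $x^\alpha=x_1^{\alpha_1}\cdots x_n^{\alpha_n}$. The letter $\bK$ stands for a field of characteristic zero. The divisor class group of a normal Noetherian domain $S$ is $\Cl(S)$. Thus $S$ is \emph{factorial}, that is, a unique factorization domain, exactly when $\Cl(S)=0$.

\medskip
Let $(R,\fm)$ be a regular local ring with completion $\widehat R$. An element $f\in\fm$ raises two factorization problems. The first is whether $f$ factors in $\widehat R$. Gwo\'zdziewicz, Hejmej and Schober \cite{GHS} showed how loose edges of the Newton polyhedron force it to. The second is whether factorization on the hypersurface is unique, that is, whether $\widehat R/(f)$ is factorial. This article is about the second problem.

Grothendieck proved that $\widehat R/(f)$ is factorial if its singular locus has codimension at least four. In codimension three the answer depends on the coefficients of $f$. For a homogeneous $f$ in four variables it is the subject of the Noether--Lefschetz theorem. We prove a local theorem of this kind, with no homogeneity or nondegeneracy assumption.

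Let $J(f)$ be the ideal generated by $f$ and by the elements $\delta(f)$, where $\delta$ runs over \emph{all} derivations of the ring $R$. We say that $f$ is \emph{generic in an ideal} $\fa$ if
\[
f\in\fa\subset J(f).
\]
Here is the reason for the name. Let $R=\bK[\![x_1,\dots,x_n]\!]$, let $f_0,g_1,\dots,g_s$ have coefficients in a subfield $\bK_0$, and let $u_1,\dots,u_s\in\bK$ be algebraically independent over $\bK_0$. The derivation $\partial/\partial u_i$ of $\bK_0(u)$ extends to $\bK$ and then acts on the coefficients of power series. Therefore
\begin{equation}\label{eq:generic}
g_1,\dots,g_s\in J(f)\qquad\text{for}\quad f=f_0+u_1g_1+\dots+u_sg_s .
\end{equation}
If $\bK=\bC$, this applies to all $u\in\bC^s$ outside countably many hypersurfaces.

Our first main result is the following.

\begin{thm}\label{t1}
Let $R$ be a regular local ring containing $\bQ$, let $\fb$ be a proper ideal of height at least $4$, and let $k\geq4$. If
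\[
f\in\fb^k\qquad\text{and}\qquad \fb^{2k-4}\subset J(f),
\]
then $\widehat R/(f)$ and $R/(f)$ are factorial.
\end{thm}

\begin{rem}
The exponent $2k-4$ cannot be raised for any $k$. Generic elements of $\fb^2$ and $\fb^3$ need not define factorial rings. The theorem is false in positive characteristic. See Examples \ref{ex:sharp} and \ref{ex:p}.
\end{rem}

\begin{cor}\label{c1}
Let $\fb$ be a nonzero proper ideal of $R=\bC[\![x_1,\dots,x_n]\!]$, let $k\geq4$, and let $f$ be generic in $\fb^k$. Then $R/(f)$ is factorial if and only if $\fb$ has height at least $4$.
\end{cor}

For $k\geq 5$ the leading terms of $f$ in Theorem \ref{t1} are arbitrary. This has no projective counterpart.

\begin{cor}\label{c2}
Let $f_0\in R=\bC[\![x_1,\dots,x_4]\!]$ have order $k\geq5$. There exists $f\equiv f_0 \bmod \fm^{2k-4}$ such that $R/(f)$ is factorial. In particular, every surface of degree at least $5$ in $\mathbb P^3$, even a reducible or nonreduced one, is the projectivized tangent cone of a complete factorial hypersurface singularity.
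\end{cor}

Now fix a regular system of parameters $x_1,\dots,x_n$ of $R$. A \emph{Newton polyhedron} $\Delta$ is the convex hull of $\Gamma+\bR_{\geq0}^n$ for a nonempty set $\Gamma\subset\bZ_{\geq0}^n$. We assume that $0\notin\Delta$. Let $\fa_\Delta$ be the ideal generated by the monomials $x^\alpha$ with $\alpha\in\Delta\cap\bZ^n$. It consists of the elements whose Newton polyhedron is contained in $\Delta$. Each facet of $\Delta$ that is not in a coordinate hyperplane has an equation $\scalar{\xi}{a}=1$ with $\xi\in\bR^n_{\geq0}$. Let $\Xi(\Delta)$ be the set of these vectors, so that
\[
\Delta=\{a\in\bR_{\geq0}^n:\ \scalar{\xi}{a}\geq1\text{ for all }\xi\in\Xi(\Delta)\}.
\]

\begin{thm}\label{t2}
Let $R$ be a regular local ring containing $\bQ$. Assume that every $\xi\in\Xi(\Delta)$ has at least four nonzero coordinates, and that $\scalar{\xi}{\one}\leq1$ whenever it has exactly four. If $f$ is generic in $\fa_\Delta$, then $\widehat R/(f)$ and $R/(f)$ are factorial.
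\end{thm}

For $n=4$ the assumption says that $\Delta$ meets all coordinate axes and that the point $(1,1,1,1)$ lies on or below the hyperplane of every compact facet.

\begin{cor}\label{c3}
Let $R=\bC[\![x_1,\dots,x_n]\!]$, let $\Delta$ be any Newton polyhedron, let $k\geq4$ be an integer, and let $f$ be generic in $\fa_{k\Delta}$. Then $R/(f)$ is factorial if and only if every $\xi\in\Xi(\Delta)$ has at least four nonzero coordinates.
\end{cor}

For large exponents the ambient ring may be singular.

\begin{thm}\label{t3}
Let $S$ be the local ring of a four-dimensional Cohen--Macaulay complex analytic germ with an isolated singularity. Let $\fb$ be an ideal primary to the maximal ideal. There exists $k_0$ with the following property. If $k\geq k_0$ and $g_1,\dots,g_s$ generate $\fb^k$, then for $u\in\bC^s$ outside a set of measure zero and $f=\sum u_ig_i$, the ring $S/(f)$ is normal and the restriction map
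\[
\Cl(S)\longrightarrow\Cl(S/(f))
\]
is an isomorphism.
\end{thm}

\section{Proofs for power series in four variables}\label{sec:four}

The first lemma holds in every regular local ring.

\begin{lem}\label{l:sing}
If a prime ideal $\fp$ contains $f$ but not $J(f)$, then $R_\fp/(f)$ is regular.
\end{lem}

\begin{proof}
Derivations extend to $R_\fp$ and send $\fp^2R_\fp$ into $\fp R_\fp$. So $f\notin\fp^2R_\fp$.
\end{proof}

In the rest of this section $R=\bK[\![x_1,\dots,x_4]\!]$, and $f\in\fm^2$ defines a hypersurface that is regular outside $\fm$. Then $R/(f)$ is a normal domain. Since the characteristic is zero, the ideal $\Jac(f)=(\partial_1f,\dots,\partial_4f)\subset J(f)$ is $\fm$-primary. We write $\Omega_R^p$ for the free module of $p$-forms in $dx_1,\dots,dx_4$, and $dx=dx_1\wedge\dots\wedge dx_4$.

A \emph{matrix factorization} of $f$ is a pair $(A,B)$ of square matrices over $R$ with $AB=BA=f\cdot\mathrm{id}$. Every maximal Cohen--Macaulay $R/(f)$-module is $\coker A$ for such a pair, and has a periodic free resolution with differentials $A$ and $B$ \cite{Ei}. The \emph{Chern character} of $(A,B)$ is
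\[
\ch(A,B)=\str(\partial_4Q\,\partial_3Q\,\partial_2Q\,\partial_1Q)\in R,
\qquad Q=\begin{pmatrix}0&A\\ B&0\end{pmatrix},
\]
where $\str$ is the difference of the traces of the two diagonal blocks. Modulo $\Jac(f)$ this expression is alternating in the four indices \cite[Section 3]{PV}. Hence
\begin{equation}\label{eq:ch}
12\ch(A,B)\,dx\equiv\pm\, c \mod df\wedge\Omega_R^3,
\qquad c:=\tr(dA\wedge dB\wedge dA\wedge dB).
\end{equation}
We use two published theorems.

\begin{itemize}
\item[(PV)] (Polishchuk and Vaintrob \cite{PV}.) If $N=\coker A$ and $N'=\coker A'$ for matrix factorizations $(A,B)$ and $(A',B')$, then
\[
\ell\bigl(\Ext^2(N',N)\bigr)-\ell\bigl(\Ext^1(N',N)\bigr)=\pm\operatorname{Res}\bigl(\ch(A',B')\ch(A,B)\bigr).
\]
Here $\operatorname{Res}\colon R/\Jac(f)\to\bK$ is the Grothendieck residue.
\item[(DK)] (Dao and Kurano \cite[Theorem 1.2]{DK}.) Let
\[
\theta(M,N)=\ell\bigl(\Tor_{2e+2}(M,N)\bigr)-\ell\bigl(\Tor_{2e+1}(M,N)\bigr),\qquad e\gg0,
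\]
be Hochster's pairing. A reflexive $R/(f)$-module $M$ of rank one with $\theta(M,M)=0$ is free.
\end{itemize}
In both statements $\ell$ denotes length, and $\Ext$ and $\Tor$ are taken over $R/(f)$.

\begin{lem}\label{l:criterion}
If $\ch(A,B)\in J(f)$ for every matrix factorization $(A,B)$ of $f$, then $R/(f)$ is factorial.
\end{lem}

\begin{proof}
We first show that, without any assumption,
\begin{equation}\label{eq:ann}
J(f)\cdot\ch(A,B)\subset\Jac(f).
\end{equation}
Applying a derivation $\delta$ to $Q^2=f\cdot\mathrm{id}$ gives $Q\,\delta(Q)+\delta(Q)\,Q=\delta(f)\cdot\mathrm{id}$. Thus each of the defining generators $g$ of $J(f)$ satisfies $g\cdot\mathrm{id}=QH+HQ$ for a matrix $H$ with zero diagonal blocks. For $g=f$ take $H=Q/2$. The case $\delta=\partial_i$ shows that $Q$ commutes modulo $\Jac(f)$ with $\Pi=\partial_4Q\cdots\partial_1Q$. Since $\str(\Pi HQ)=-\str(Q\Pi H)$, we obtain
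\[
g\ch(A,B)=\str\bigl((\Pi Q-Q\Pi)H\bigr)\in\Jac(f).
\]

Now let $M$ be reflexive of rank one, and let $N=\coker A$ be a maximal Cohen--Macaulay syzygy of $M$. Then $\theta(M,M)=\theta(N,N)$. Put $N'=\coker A^T$. In positive degrees, both $\Tor(N,N)$ and $\Ext(N',N)$ are computed by the periodic complex in which $A$ and $B$ act on a direct sum of copies of $N$. By (PV),
\[
\theta(N,N)=\pm\operatorname{Res}\bigl(\ch(A^T,B^T)\ch(A,B)\bigr).
\]
The first factor lies in $J(f)$, so the residue vanishes by \eqref{eq:ann}. By (DK) the module $M$ is free. Hence $\Cl(R/(f))=0$.
\end{proof}

It remains to prove that Chern characters lie in a small ideal. We have no control over the entries of $A$ and $B$, so we study $c$ on a resolution.

Fix a matrix factorization $(A,B)$, an $\fm$-primary ideal $\fb$ and an integer $k\geq1$ with $f\in\fb^k$. Outside $\fm$ the module $\coker A$ is locally free over $R/(f)$. So the ideal of $j\times j$ minors of $A$ is a power of $f$ times an ideal of finite colength. By Hironaka's theorem \cite{Hi} there is a sequence of blowing ups $\pi\colon Y\to\operatorname{Spec}R$, with centres over the closed point, such that:
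\begin{itemize}
\item $Y$ is regular and all ideals of minors of $A$ become invertible on $Y$;
\item $\fb\cO_Y=\cO_Y(-D)$ for a divisor $D$, with support $E=D_{\rm red}$;
\item $G=E+\widetilde X$ has simple normal crossings, where $\widetilde X$ is the strict transform of $\{f=0\}$.
\end{itemize}
Because the centres lie over the closed point, $\pi$ comes by flat base change from a smooth variety that is projective over $\mathbb A^4_\bK$ and isomorphic to it outside the origin. The sheaves $\Omega^p$ on $Y$ are pulled back from this variety, and vanishing theorems for it apply to $Y$. We put
\[
\cF_l=\Omega^3(\log E)(-lD),\qquad \cW_l=\Omega^4(\log E)(-lD).
\]
If $h\in\fb^l$, then $dh$ is a section of $\Omega^1(\log E)(-lD)$.

\begin{lem}\label{l:local}
There are a finite affine open cover $(U_\nu)$ of $Y$ and regular $3$-forms $\eta_\nu$ on $U_\nu$ such that
\[
c=df\wedge\eta_\nu\ \text{ on }U_\nu,\qquad \eta_\nu-\eta_\mu\in\cF_k(U_\nu\cap U_\mu).
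\]
\end{lem}

\begin{proof}
We omit the wedge sign in products of matrices of forms. A form is called logarithmic if it is a section of $\Omega^\bullet(\log G)$. Put $\sigma=A^{-1}dA$. From $B=fA^{-1}$ we get $dB\,dA=df\,\sigma-f\sigma^2$. Since $\tr\sigma^4=0$,
\begin{equation}\label{eq:c}
c=-\tr\bigl((dB\,dA)^2\bigr)=2f\,df\wedge\tr\sigma^3 .
\end{equation}

Near any point of $Y$ we can write $A=P\Lambda P'$, with $P,P'$ invertible and $\Lambda$ diagonal. Indeed, some entry of $A$ divides all the others, so we can clear its row and column. The ideals of minors of the remaining block are again principal, and we repeat. The diagonal entries of $\Lambda$ divide $f$, because $fA^{-1}$ is regular. Hence $\Lambda^{-1}d\Lambda$ is logarithmic. Put
\[
a=dP\,P^{-1},\qquad b=(\Lambda P')^{-1}d(\Lambda P').
\]
Then $a$ is regular, $b$ is logarithmic, and
\[
dA=aA+Ab,\qquad db=-b^2 .
\]
With $a_1=A^{-1}aA$ we have $\sigma=a_1+b$. The equation $d\sigma=-\sigma^2$ gives $da_1=-a_1^2-a_1b-ba_1$. So the $2$-form $\beta=\tr(a_1b)$ satisfies $d\beta=-\tr(a_1^2b)-\tr(a_1b^2)$, and
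\begin{equation}\label{eq:PW}
\tr\sigma^3=\tr a^3+\tr b^3-3\,d\beta .
\end{equation}
The form $f\beta=\tr\bigl(Ba\,(dA-aA)\bigr)$ is regular. So is the product of $f$ with any logarithmic form. Therefore
\[
\eta=2f(\tr a^3+\tr b^3)-6\,d(f\beta)
\]
is regular. By \eqref{eq:c} and \eqref{eq:PW} we have $c=df\wedge\eta$.

A second local decomposition of $A$ gives matrices $\tilde a=a+p$ and $\tilde b=b-q$, where $p,q$ are logarithmic and $pA=Aq$. Then
\[
\tilde\beta-\beta=\tr\bigl((a_1+q)(b-q)\bigr)-\tr(a_1b)=-\tr(ap)+\tr(qb)-\tr(q^2)
\]
is logarithmic. The sheaves $f\,\Omega^\bullet(\log G)$ form a complex, so $\tilde\eta-\eta$ is a section of $f\,\Omega^3(\log G)$. This sheaf is contained in $\cF_k$, because $\operatorname{div}f\geq kD+\widetilde X$.
\end{proof}

\begin{lem}\label{l:vanishing}
Let $l\geq1$. Then $H^q(Y,\cW_l)=0$ for $q\geq1$, and $H^q(Y,\cF_l)=0$ for $q\geq2$.
\end{lem}

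\begin{proof}
We have $\cW_l=\omega_Y(-\lfloor(l-\varepsilon)D\rfloor)$ for small $\varepsilon>0$. So the first claim is the local vanishing theorem for multiplier ideals \cite[Section 9.4.A]{La}.

Let $h$ be a general linear combination of polynomial generators of $\fb^l$ whose only common zero is the origin. By Bertini's theorem $\operatorname{div}h=lD+H$, where $H$ is smooth and $E+H$ has simple normal crossings. Consider the exact sequence
\[
0\to\Omega^3(\log(E+H))\to\Omega^3(\log E)(H)\to\Omega^3_H(\log E)(H)\to0 .
\]
Since $\cO_Y(H)\cong\cO_Y(-lD)$, the middle term is $\cF_l$. By adjunction the right term is the cokernel of an injection $\cW_l\to\cW_{2l}$, so it has no higher cohomology.

For the left term we use the following theorem \cite[Corollary C]{MP2}; see also \cite[Theorem 32.1]{MP1}. If $\pi$ is a log resolution of an effective divisor $Z$ on a smooth $n$-fold, and is an isomorphism outside $Z$, then $R^q\pi_*\Omega^p(\log(\pi^*Z)_{\rm red})=0$ for $p+q>n$. With $Z=\{h=0\}$, this shows that the left term has no cohomology in degrees $q\geq2$.
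\end{proof}

\begin{lem}\label{l:koszul}
We have $H^1(Y,\cF_l)=\fb^{l-3}H^1(Y,\cF_3)$ for $l\geq3$, and $H^0(Y,\cW_l)\subset\fb^{l-4}\Omega^4_R$ for $l\geq4$.
\end{lem}

\begin{proof}
Since $\dim E=3$, four general elements of $\fb$ generate $\cO_Y(-D)$. Let $\mathcal G$ be $\cF$ or $\cW$. The Koszul complex
\[
0\to\mathcal G_{l-4}\to\mathcal G_{l-3}^{\oplus4}\to\mathcal G_{l-2}^{\oplus6}\to\mathcal G_{l-1}^{\oplus4}\to\mathcal G_l\to0
\]
is exact. Hence $H^q(\mathcal G_l)=\fb H^q(\mathcal G_{l-1})$ provided that
\[
H^{q+1}(\mathcal G_{l-2})=H^{q+2}(\mathcal G_{l-3})=H^{q+3}(\mathcal G_{l-4})=0.
\]
Coherent sheaves on $Y$ have no $H^4$. By Lemma \ref{l:vanishing} the condition holds for $\cF$ with $q=1$, $l\geq4$, and for $\cW$ with $q=0$, $l\geq5$. Finally, $Y\setminus E$ is the punctured spectrum of $R$. So every form on $Y\setminus E$ belongs to $\Omega_R^\bullet$, and in particular $H^0(\cW_4)\subset\Omega^4_R$.
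\end{proof}

\begin{prop}\label{p:power}
If $f\in\fb^k$ and $k\geq3$, then $\ch(A,B)\in\fb^{2k-4}+\Jac(f)$.
\end{prop}

\begin{proof}
Let $\check d$ be the \v Cech differential for the cover of Lemma \ref{l:local}, and let $\eta=(\eta_\nu)$. Then $\check d\eta$ is a cocycle with values in $\cF_k$. By Lemma \ref{l:koszul},
\[
\check d\eta=\sum_jm_jz_j+\check d\rho ,
\]
where $m_j\in\fb^{k-3}$, the $z_j$ are $1$-cocycles of $\cF_3$, and $\rho$ is a $0$-cochain of $\cF_k$.

The ring $R$ has depth $4$, so $H^1(Y\setminus E,\Omega^3)=0$. Thus $z_j=\check d\tau_j$ for cochains $\tau_j$ of $3$-forms on the sets $U_\nu\setminus E$. The cochain
\[
\eta_0=\eta-\sum_jm_j\tau_j-\rho
\]
is a global form on $Y\setminus E$, so $\eta_0\in\Omega^3_R$.

The element $f$ is a sum of products of $k$ elements of $\fb$. Hence $df=\sum_iF_i\,dh_i$ with $F_i\in\fb^{k-1}$ and $h_i\in\fb$. The cocycle $dh_i\wedge z_j$ has values in $\cW_4$. By Lemma \ref{l:vanishing} it equals $\check dw_{ij}$ for a $0$-cochain $w_{ij}$ of $\cW_4$. As before,
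\[
\varphi_{ij}=dh_i\wedge\tau_j-w_{ij}
\]
is a global form and belongs to $\Omega^4_R$. Substituting into $c=df\wedge\eta$ gives
\[
c-df\wedge\eta_0-\sum_{i,j}m_jF_i\varphi_{ij}=\sum_{i,j}m_jF_iw_{ij}+df\wedge\rho .
\]
Here $m_jF_i\in\fb^{2k-4}$. The right side is a cochain of $\cW_{2k}$, and the left side shows that it is a global section. By Lemma \ref{l:koszul} it lies in $\fb^{2k-4}\Omega_R^4$. Therefore $c\in df\wedge\Omega^3_R+\fb^{2k-4}\Omega^4_R$, and we conclude by \eqref{eq:ch}.
\end{proof}

\begin{prop}\label{p:newton}
Let $f\in\fa_\Delta$, and assume that all coordinates of all $\xi\in\Xi(\Delta)$ are positive. Then
\[
\ch(A,B)\in\Jac(f)+\bigl(x^\alpha:\ \scalar{\xi}{\alpha+\one}\geq2\text{ for all }\xi\in\Xi(\Delta)\bigr).
\]
\end{prop}

\begin{proof}
The ideal $\fa_\Delta$ is $\fm$-primary. We use the construction above with $\fb=\fa_\Delta$ and $k=1$. Let $Y'$ be a toric log resolution of $\fa_\Delta$ that is an isomorphism outside the closed point. We may assume that $Y$ dominates $Y'$. Objects on $Y'$ are marked by a prime.

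The map $Y\to Y'$ is an isomorphism outside $E'$, and $E$ is the reduced preimage of $E'$. For such a map between simple normal crossings pairs, $\Omega^p(\log E)$ has direct image $\Omega^p(\log E')$ and no higher direct images \cite[Theorem 31.1(i)]{MP1}. So $H^1(Y,\cF_1)=H^1(Y',\cF'_1)$.

Let $Z_i\subset Y'$ be the strict transform of $\{x_i=0\}$. The sheaf of vector fields tangent to the whole toric boundary $E'+\sum Z_i$ is free. This gives an exact sequence
\[
0\to\cO_{Y'}^{\oplus4}\to T_{Y'}(-\log E')\to\bigoplus_{i=1}^4\cO_{Z_i}(Z_i)\to0 .
\]
Tensoring with $\cW'_1$, we get
\[
0\to(\cW_1')^{\oplus4}\to\cF'_1\to\bigoplus_{i=1}^4\omega_{Z_i}(E'-D')\to0 .
\]
Each $Z_i$ is a log resolution of the restriction of $\fa_\Delta$ to $\{x_i=0\}$. By local vanishing for multiplier ideals, on $Y'$ and on the $Z_i$, the outer terms have no $H^1$. Hence $H^1(Y,\cF_1)=0$.

Consequently the cochain of Lemma \ref{l:local} has the form $\eta=\eta_0+\rho$, with $\eta_0\in\Omega_R^3$ and $\rho$ a cochain of $\cF_1$. So $c-df\wedge\eta_0=df\wedge\rho$ is a global section $\varphi\,dx$ of $\cW_2$.

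Let $\xi\in\Xi(\Delta)$, and let $r\xi$ be the primitive lattice vector on its ray. It defines a component of $E$ that has multiplicity $r$ in $D$. The order of $\varphi\,dx$ along this component is the minimum of $r\scalar{\xi}{\alpha+\one}-1$ over the exponents $\alpha$ of $\varphi$. This order is at least $2r-1$. So $\scalar{\xi}{\alpha+\one}\geq2$ for all these exponents, and we conclude by \eqref{eq:ch}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t1} and \ref{t2} for {$R=\bK[\![x_1,\dots,x_4]\!]$}]
In both theorems $f\in\fm^2$ and $J(f)$ contains an $\fm$-primary ideal. By Lemma \ref{l:sing} the results of this section apply to $f$. In Theorem \ref{t1}, Proposition \ref{p:power} puts every Chern character in $\fb^{2k-4}+\Jac(f)\subset J(f)$. In Theorem \ref{t2}, the inequalities $\scalar{\xi}{\alpha+\one}\geq2$ and $\scalar{\xi}{\one}\leq1$ imply $\scalar{\xi}{\alpha}\geq1$. So Proposition \ref{p:newton} puts every Chern character in $\fa_\Delta+\Jac(f)\subset J(f)$. Lemma \ref{l:criterion} finishes both proofs.
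\end{proof}

\section{Passing to regular local rings}\label{sec:general}

We reduce the general case to four variables by Grothendieck's theorem \cite[XI, Corollaire 3.14]{SGA2}: a local complete intersection is factorial if its localizations of dimension at most $3$ are factorial. A derivation of a local ring extends to its localizations and to its completion. So the inclusion of an ideal in $J(f)$ is preserved by these operations.

\begin{proof}[Proof of Theorem \ref{t1}]
A Noetherian local ring with factorial completion is factorial. So we may assume that $R$ is complete. Let $\fp$ be a prime ideal of height at most $4$ that contains $f$. We must show that $R_\fp/(f)$ is factorial.

If $\fb\not\subset\fp$, this ring is regular by Lemma \ref{l:sing}. Otherwise $\fp$ has height $4$. By Cohen's theorem the completion $T$ of $R_\fp$ is a power series ring in four variables over a field of characteristic zero. The ideal $\fb T$ and the element $f$ satisfy the assumptions of the theorem in $T$. By Section \ref{sec:four} the ring $T/(f)$ is factorial, and hence so is $R_\fp/(f)$.
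\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
As above, we assume that $R$ is complete and consider a prime $\fp\supset\fa_\Delta$ of height at most $4$. Let $I=\{i:x_i\in\fp\}$, and let $\Delta_I$ be the projection of $\Delta$ to $\bR^I$. The coordinates outside $I$ can be taken to be arbitrarily large integers. Therefore $\Delta_I$ is cut out in $\bR_{\geq0}^I$ by those $\xi\in\Xi(\Delta)$ whose support lies in $I$, and its lattice points are the projections of those of $\Delta$.

Every monomial of $\fa_\Delta$ is divisible by some $x_i$ with $i\in I$. So $0\notin\Delta_I$, and some $\xi$ has its support in $I$. It follows that $|I|=4$ and $\fp=(x_i:i\in I)$. The completion $T$ of $R_\fp$ is a power series ring in the $x_i$ with $i\in I$, and $\fa_\Delta T=\fa_{\Delta_I}$. The polyhedron $\Delta_I$ satisfies the assumptions of the theorem, so $T/(f)$ is factorial by Section \ref{sec:four}.
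\end{proof}

For the converse statements we need an obstruction of a classical kind; compare \cite{Li2}.

\begin{lem}\label{l:converse}
Let $R=\bC[\![x_1,\dots,x_n]\!]$ and $0\neq f\in\fp^3$, where $\fp$ is a prime of height at most $3$. Then $R/(f)$ is not factorial.
\end{lem}

\begin{proof}
Suppose that it is. Then it is normal, so $\fp$ has height $3$. Let $V\to\operatorname{Spec}R/(f)$ be a projective resolution. The group $\Pic(V)$ is generated by the exceptional divisors, so it is countable.

Let $V_m$ be the fibre of $V$ over $R/\fm^m$. The algebraic group $\Pic^0(V_m)$ has Lie algebra $H^1(V_m,\cO)$. The images in it of the groups $\Pic^0(V_{m'})$, $m'\geq m$, stabilize to a connected subgroup $P_m$, and the maps $P_{m+1}\to P_m$ are onto. By Grothendieck's existence theorem every point of $P_m$ comes from $\Pic(V)$. So $P_m$ is countable, hence trivial. In characteristic zero the Lie algebra of $P_m$ is the stable image of the spaces $H^1(V_{m'},\cO)$. The theorem on formal functions now gives $H^1(V,\cO)=0$.

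Localizing, we see that $R_\fp/(f)$ is a two-dimensional rational singularity. Its multiplicity is therefore one less than its embedding dimension \cite[Section 23]{Li1}, so it is at most $2$. This contradicts $f\in\fp^3$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{c1} and \ref{c2}]
Since $\fb^{2k-4}\subset\fb^k$, Corollary \ref{c1} follows from Theorem \ref{t1} and Lemma \ref{l:converse}. For Corollary \ref{c2}, let the $g_i$ in \eqref{eq:generic} be the monomials of degree $2k-4$, and apply Theorem \ref{t1} with $\fb=\fm$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c3}]
Let $\xi\in\Xi(k\Delta)$ and $\xi_i>0$. The facet of $\xi$ is not contained in $\{a_i=0\}$, so it has a vertex $v$ with $v_i>0$. Then $v_i\geq k$, and $\xi_i\leq1/k\leq1/4$. Thus $\scalar{\xi}{\one}\leq1$ if $\xi$ has exactly four nonzero coordinates, and Theorem \ref{t2} gives one implication. If some $\xi$ has support $I$ with $|I|\leq3$, then $\fa_{k\Delta}\subset(x_i:i\in I)^k$, and Lemma \ref{l:converse} applies.
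\end{proof}

\section{Examples}

\begin{ex}
The Fermat quintic surface contains lines, so the cone over it is not factorial. Let the numbers $u_\alpha\in\bC$ be algebraically independent over $\bQ$. By Theorem \ref{t1} the equation
\[
f=x_1^5+x_2^5+x_3^5+x_4^5+\sum_{|\alpha|=6}u_\alpha x^\alpha
\]
defines a complete factorial ring. It has the same Newton polyhedron as the cone and the same restrictions to all compact faces.
\end{ex}

\begin{ex}\label{ex:sharp}
Let $F\in\bC[x_1,\dots,x_4]$ define a smooth surface of degree $k\geq2$ containing the line $x_1=x_2=0$. Write $F=x_1F_1+x_2F_2$. By smoothness $x_1,x_2,F_1,F_2$ is a regular sequence, so the ideal that it generates contains $\fm^{2k-3}$. Let $g\in\fm^{2k-3}\cap\fm^{k+1}$. Correcting the four factors degree by degree, we obtain
\[
F+g=y_1G_1+y_2G_2 ,
\]
where $y_i$ and $G_i$ have initial forms $x_i$ and $F_i$. Then $(y_1,y_2)$ is a prime ideal of height one of $R/(F+g)$ that is not principal.

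For $k\geq4$, a generic $g\in\fm^{2k-3}$ gives $\fm^{2k-3}\subset J(F+g)$. So $2k-4$ cannot be replaced by $2k-3$ in Theorem \ref{t1}. Smooth quadrics and cubics always contain lines. So generic elements of $\fm^2$ and $\fm^3$ do not define factorial rings, and the inequality in Theorem \ref{t2} cannot be omitted.
\end{ex}

\begin{ex}\label{ex:p}
Let $F$ be as in the previous example, but with $k\geq5$ and with coefficients in $\overline{\mathbb F}_p$. Put $f=F+\sum_{|\alpha|=2k-4}u_\alpha x^\alpha$, regarded as a power series over $\overline{\mathbb F}_p(u)$. Then $\fm^{2k-4}\subset J(f)$.

The blowing up $V$ of the closed point of the hypersurface has exceptional divisor $\Sigma=\{F=0\}$. The obstructions to extending a line bundle from $\Sigma$ to $V$ lie in the groups $H^2(\Sigma,\cO(j))$, $j\geq1$. These are killed by $p$ and vanish for $j>k-4$. So a positive multiple of the line extends to $V$. If the hypersurface were factorial, $\Pic(V)$ would be generated by $\Sigma$, and this multiple would be proportional to a plane section. That is impossible, since the line has negative self-intersection.
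\end{ex}

\begin{ex}
Theorem \ref{t2} applies to the Newton polyhedra of
\[
x_1^{p_1}+\dots+x_4^{p_4}\qquad\text{and}\qquad x_1x_2x_3x_4+x_1^{p_1}+\dots+x_4^{p_4}
\]
whenever $\sum1/p_i\leq1$. It also applies to the polyhedron of
\[
x_5(x_1^4+\dots+x_4^4)+x_1^5+\dots+x_4^5,
\]
for which $\Xi=\{\frac14(1,1,1,1,0),\ \frac15(1,1,1,1,1)\}$. In the last case the hypersurfaces have dimension four and are singular along a line.
\end{ex}

\begin{ex}
Transcendental coefficients are not always needed. Let $R$ be the ring of power series over $\bK$ in $x_1,\dots,x_4$ and in further variables $t_\alpha$, $|\alpha|=4$. Let $\fb=(x_1,\dots,x_4)$. For every $g\in\fb^5$, the element $f=\sum t_\alpha x^\alpha+g$ satisfies $\fb^4\subset J(f)$ by Nakayama's lemma. So $R/(f)$ is factorial.
\end{ex}

\section{Comparison with known results}

Theorem \ref{t1} goes one codimension beyond the following theorem, which had been conjectured by Samuel.

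\begin{thm}[{Grothendieck \cite[XI]{SGA2}}]
A local complete intersection that is regular in codimension $3$ is factorial.
\end{thm}

Taking $\fb=\fm$ and a homogeneous $f$ in four variables, we recover the next result.

\begin{thm}[Noether, Lefschetz]
The Picard group of a very general surface of degree at least $4$ in $\mathbb P^3_\bC$ is generated by a plane section.
\end{thm}

This theorem has been extended to surfaces in normal and in toric threefolds \cite{RS,BG}. Parameswaran and Srinivas \cite{PS} and Brevik and Nollet \cite{BN} used such global results to construct factorial local rings of algebraic varieties with a prescribed completion. In those constructions the completion need not be factorial. Our theorems concern the completion itself.

For threefold singularities, class groups were computed by Storch \cite{St} for Brieskorn equations and by Caib\u ar \cite{Ca} for canonical Newton nondegenerate hypersurfaces. For isolated rational singularities the class group is the second cohomology group of the link \cite{Fl}, so it does not vary with the coefficients in an equisingular family. Park and Popa \cite{PP} describe the local analytic $\bQ$-factoriality defect in terms of Hodge theory. Koll\'ar \cite{Ko} and Bhatt and de Jong \cite{BJ} studied the injectivity of the restriction map on local Picard groups. The new point of Theorem \ref{t3} is surjectivity.

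The use of Newton polyhedra to study factoriality goes back to Dolgachev \cite{Do}. Loose edges give an obstruction. Suppose that $f\in\fm^2$ and that the Newton polyhedron of $f \bmod x_i$ has a loose edge and at least three vertices. By \cite[Corollary 1.3]{GHS}, the irreducible element $x_i$ of $\widehat R/(f)$ is then not prime. Theorem \ref{t2} is a criterion in the opposite direction. Corollary \ref{c3} settles the generic case for all dilates $k\Delta$ with $k\geq4$. For an arbitrary polyhedron our condition is only sufficient, and we do not obtain a full classification.

Several ingredients of the proofs are borrowed. Lemma \ref{l:criterion} is modelled on the infinitesimal proof of the Noether--Lefschetz theorem \cite{CGGH}, where a primitive class of type $(1,1)$ is an element of degree $2k-4$ of the Jacobian ring. Expressing genericity through derivations of the field of coefficients is a standard device. Formula \eqref{eq:PW} is the Polyakov--Wiegmann identity \cite{PW}. Lemma \ref{l:koszul} follows the proof of Skoda's theorem in \cite[Section 9.6]{La}. The appendix uses the classical method of differentiating periods.

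\section*{Appendix: Proof of Theorem \ref{t3} by periods}

Let $(M,0)\subset(\bC^N,0)$ be the germ with local ring $S$. Let $\omega_S$ be the module of germs at $0$ of holomorphic $4$-forms on $M\setminus\{0\}$. Take a projective log resolution $Y\to M$ of $\fb$ that is an isomorphism outside $0$. Write $\fb\cO_Y=\cO_Y(-D)$ and $E=D_{\rm red}$.

Put $f=f_u=\sum u_ig_i$ and $X=\{f=0\}$. By Bertini's theorem, for $u$ outside a proper algebraic subset we have $\operatorname{div}f=kD+\widetilde X$, where $E+\widetilde X$ has simple normal crossings near $E$ and $\widetilde X$ is smooth. Then $X$ is Cohen--Macaulay with an isolated singularity, so it is normal.

\smallskip
\emph{Step 1: reduction to topology.}
Let $U$ be the intersection of $M\setminus\{0\}$ with a small ball. Put $X^\circ=X\cap U$ and $W=U\setminus X$. The depths of $S$ and $S/(f)$ give
\[
H^1(U,\cO)=H^2(U,\cO)=H^1(X^\circ,\cO)=0
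\]
by \cite{Sc}. In dimension at least three, line bundles extend across an isolated point as coherent sheaves \cite{Si}. The exponential sequence therefore shows that $\Cl(S)=H^2(U,\bZ)$ and that $\Cl(S/(f))$ injects into $H^2(X^\circ,\bZ)$.

The manifold $W$ is Stein of dimension $4$. So $H_5(W,\bZ)=0$, and $H_4(W,\bZ)$ is torsion free \cite{AF}. The cohomology sequence of the pair of links, together with Lefschetz duality, gives an exact sequence
\[
0\to H^2(U,\bZ)\to H^2(X^\circ,\bZ)\to H_4(W,\bZ).
\]
The last map sends the class of a divisor $Z$ on $X$ to the tube $T_Z$ over the link of $Z$. It suffices to show that $T_Z$ pairs to zero with $H^4(W,\bC)$.

\smallskip
\emph{Step 2: vanishing periods.}
For $\omega\in\omega_S$, the residue of $\omega/f$ is a holomorphic $3$-form on $X^\circ$. It restricts to zero on the surface $Z$. By the residue formula, $\int_{T_Z}\omega/f=0$.

For large $m$ let $U_m$ be the intersection of $M\setminus\{0\}$ with the ball of radius $1/m$. Fix a smooth triangulation of $U_m$, and let $\mathcal C_m$ be the countable set of simplicial $4$-cycles of its barycentric subdivisions. Every class in $H_4$ of an open subset of $U_m$ is represented, inside that subset, by a member of $\mathcal C_m$. For $T\in\mathcal C_m$, the functions
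\[
u\longmapsto\int_T\frac{\omega}{f_u},\qquad\omega\in H^0(U_m,\Omega^4),
\]
are holomorphic on the open set where $f_u$ has no zero on $T$. The points of their common zero set that are not interior to it form a set of measure zero. We discard these sets for all $m$ and $T$.

For the remaining $u$, these functions vanish near $u$ whenever they all vanish at $u$. We apply this to small representatives of $T_Z$ and differentiate $j$ times with respect to $u$. This gives
\begin{equation}\label{eq:periods}
\int_{T_Z}\frac{\psi}{f^{j+1}}=0\qquad\text{for all }j\geq0\text{ and }\psi\in\fb^{kj}\omega_S .
\end{equation}

\smallskip
\emph{Step 3: the forms in \eqref{eq:periods} span $H^4(W,\bC)$.}
Cohomology on $Y$ will mean the direct limit over neighbourhoods of $E$. Let $\rho$ be the map from $Y$ to the blowing up of $\fb$. The coherent sheaves $R^q\rho_*\Omega^p(\log E)$ with $q>0$ are supported over $0$. So they are killed by some power $\fb^e$, where $e$ does not depend on $k$ or $f$. For $l\geq0$ consider the complex
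\[
K_l^\bullet=\Omega^\bullet(\log E)(lD)(*\widetilde X)=\bigcup_{j\geq1}f^{-j}\,\Omega^\bullet(\log E)\bigl((l-kj)D\bigr).
\]
The sheaf $\cO_Y(-D)$ is the pullback of a relatively ample sheaf on the blowing up. By Serre vanishing, for large $j$ the $q$-th cohomology of the $j$-th sheaf in this union is the space of sections of its $R^q\rho_*$. Hence the map $H^q(K_l^p)\to H^q(K^p_{l+e})$ is zero for $q>0$.

Filter the hypercohomology $\mathbb H^4(K_l^\bullet)$ by the degree of forms. Its $p$-th graded piece is a subquotient of $H^{4-p}(K_l^p)$. So the map to $\mathbb H^4(K_{l+e}^\bullet)$ sends the $p$-th step of the filtration into the $(p+1)$-st, for $p<4$. It follows that the image of $\mathbb H^4(K_0^\bullet)$ in $\mathbb H^4(K^\bullet_{4e})$ consists of classes of global sections of $K^4_{4e}$.

The complex $K_0^\bullet$ contains $\Omega^\bullet(\log(E+\widetilde X))$, which computes the cohomology of $W$ \cite[Section 3.1]{De}. Thus every class in $H^4(W,\bC)$ is represented by a form
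\[
\psi/f^{j+1},\qquad\psi\in H^0\bigl(\omega_Y(E-(kj+k-4e)D)\bigr),\quad j\geq0.
\]
The graded module $\bigoplus_{l\geq0}H^0(\omega_Y(E-lD))$ is finitely generated over the Rees algebra of $\fb$. So there exists $e'\geq1$ such that its part of degree $l\geq e'$ lies in $\fb^{l-e'}\omega_S$. If $k\geq k_0:=4e+e'$, then $\psi\in\fb^{kj}\omega_S$. Now \eqref{eq:periods} shows that $T_Z$ pairs to zero with $H^4(W,\bC)$, as required. \qed

\end{document}
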